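\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PG}{PG}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\title{Exponents of Ziegler restrictions and multiple blocking sets in planes of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ball proved in 1996 that a $t$-fold blocking set in $\PG(2,p)$, with $p$ prime and $t<p/2$, has at least $(t+\frac12)(p+1)$ points. We raise this bound by $c(p-1-2t)$ for all $t\ge2$ and all large $p$, where $c>0$ is absolute. Thus it is attained only for $t=1$ and $t=(p-1)/2$, and double blocking sets have at least $(\frac52+c)p$ points. The proof studies $2$-multiarrangements whose exponents differ by almost the largest possible amount.
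\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $p>3$ be a prime and $\K=\mathbb{F}_p$. Points and lines are those of the plane $\PG(2,p)$. An \textbf{arrangement} $\A$ is a set of lines, and $m_P$ denotes the number of its lines through a point $P$. Take homogeneous coordinates $x_1,x_2$ on a line $H$, and a linear form $\alpha_P$ defining each $P\in H$. A function $m:H\to\Z_{\ge0}$ gives a \textbf{$2$-multiarrangement} $(H,m)$, with logarithmic derivation module
$$
D(H,m):=\{\theta\in\Der(\K[x_1,x_2])\mid \alpha_P^{m(P)}\text{ divides }\theta(\alpha_P)\ (\forall P\in H)\}.
$$
This module is free of rank two, and the degrees of a homogeneous basis are its \textbf{exponents}. For $H\in\A$, the choice $m(P)=m_P-1$ is the \textbf{Ziegler restriction} of $\A$ onto $H$, see \cite{Z}.

A \textbf{$t$-fold blocking set} is a set of points meeting every line in at least $t$ points. Let $\tau_t(p)$ be the least size of such a set. Extending the work of Blokhuis \cite{Bl} on blocking sets containing no line, Ball \cite{Ba} proved that
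\begin{equation}\label{ball}
\tau_t(p)\ge\Bigl(t+\frac12\Bigr)(p+1)\qquad(2\le t<p/2);
\end{equation}
see also \cite{BB} for $t=2$. The projective triangle has this size for $t=1$, and the external points of a conic attain the bound for $t=(p-1)/2$. Whether it is sharp in between, exactly or asymptotically, has remained open. Improvements by one point are known for some small primes, see \cite{Da} and the survey \cite{BH}. We know of no published improvement for a fixed $t$ and all large $p$. For $t=2$, three non-concurrent lines give $3p$ points, and examples with $3p-1$ points are known for some primes \cite{CH}.

In this article we show that (\ref{ball}) is sharp in neither sense. The starting point is Abe's work \cite{A} in characteristic zero. He applied the affine connection $\nabla$ to the basis element of lower degree, and showed that the exponents of a balanced multiplicity supported on $h>2$ points differ by at most $h-2$. He also showed that, if equality holds and $h\ge4$, the first derivatives of this element form a basis for $D(H,m-1)$. We shall see that (\ref{ball}) is an instance of the first statement. So a blocking set close to the bound produces many multiarrangements close to equality, and we examine them by differentiating further.

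We work in the dual plane. Call $\A$ a \textbf{$t$-cover} if $m_P\ge t$ for all $P$, and \textbf{minimal} if moreover each of its lines contains a point with $m_P=t$. Define integers $d$ and $k$ by
$$
|\A|=t(p+1)+d,\qquad d=\frac{p+1}{2}+k,
$$
so that $k$ is the excess over (\ref{ball}). Our standing assumption is that
\begin{equation}\label{ass}
\A\text{ is a minimal $t$-cover},\qquad t\ge2,\qquad d+t\le p-1.
\end{equation}
For $H\in\A$ put
$$
\mu(P):=m_P-t,\qquad \ell(H):=|\{P\in H\mid\mu(P)\ge2\}|.
$$
Then $(H,\mu)$ has exponents $(d,p)$, see Proposition \ref{exp}. The first result says that, with one kind of exception, $\mu$ cannot concentrate on few points.

\begin{theorem}\label{first}
Assume (\ref{ass}) and let $H\in\A$. Then either $H$ contains two points with $\mu(P)\ge(p+1)/2$, or
$$
12\,\ell(H)\ge p-42k-15.
$$
\end{theorem}

The proof uses derivatives along $H$ up to order four, combined as in the osculating conic argument of St\"ohr and Voloch \cite{SV}. It suffices for $t\ge5$. For smaller $t$ we also have to control the points where $\mu$ is small.

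\begin{theorem}\label{second}
There is an absolute constant $C$ with the following property. Assume (\ref{ass}) with $t\le4$, and let $H\in\A$ satisfy $\ell(H)\ge C(k+1)$. Then there is $j\in\{2,\ldots,6\}$ such that
\begin{itemize}
\item[(1)] at most $4k$ points of $H$ satisfy $2\le\mu(P)<j$, and
\item[(2)] either $j=6$, or $j\,\ell(H)\ge p/2-C(k+1)$.
\end{itemize}
\end{theorem}

Here we differentiate in the direction transverse to $H$. The first transverse derivative is removed by an approximate form of Abe's second statement, and the next one gives the inequality. Expansions of the dual arrangement transverse to one of its lines also appear in Sziklai's recent work \cite{Sz} on small $1$-fold blocking sets over non-prime fields.

Averaging these two theorems over $H$ gives the main result.

\begin{theorem}\label{main}
There are absolute constants $c>0$ and $p_0$ such that, for every prime $p\ge p_0$ and every $t$ with $2\le t\le(p-1)/2$,
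$$
\tau_t(p)\ge\Bigl(t+\frac12\Bigr)(p+1)+c\,(p-1-2t).
$$
In particular, for $p\ge p_0$ equality holds in (\ref{ball}) if and only if $t=(p-1)/2$.
\end{theorem}

An \textbf{$(n,r)$-arc} is a set of $n$ points with at most $r$ on each line. These sets correspond to projective linear codes of length $n$, dimension three and minimum distance at least $n-r$, see \cite{BH}.

\begin{cor}\label{arc}
If $p\ge p_0$ and $(p+3)/2\le r\le p-1$, then every $(n,r)$-arc in $\PG(2,p)$ satisfies
$$
n\le(r-1)p+r-\frac{p+1}{2}-c\,(2r-p-3).
$$
\end{cor}

Theorem \ref{main} shows that $\tau_2(p)-5p/2$ has order exactly $p$. It does not determine the asymptotic value of $\tau_t(p)$. The constants are effective, but $c$ is small and we have not computed it.

Section one constructs the lower degree basis for $D(H,\mu)$ and records what its first derivative gives. Theorems \ref{first} and \ref{second} are proved in sections two and three. Section four contains the application to blocking sets and arcs.

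\section{Preliminaries}

Apart from the language, the material in this section belongs to the method of lacunary polynomials of R\'edei \cite{R}, Blokhuis \cite{Bl} and Ball \cite{Ba}. We include proofs since we need the precise degrees. Put $w=w(z):=z^p-z$.

\begin{lemma}[Bruen \cite{Br}]\label{bruen}
Let $Q\in\K[z,y]$ have degree $n$ and multiplicity at least $t$ at each point of $\K^2$. Then
$$
Q=\sum_{i=0}^tF_i(z,y)\,w(z)^{t-i}w(y)^i,\qquad \deg F_i\le n-tp.
$$
\end{lemma}

\begin{proof}
By repeated division, $Q=\sum R_{ij}w(z)^iw(y)^j$, where $R_{ij}$ has degree less than $p$ in each variable and $\deg R_{ij}\le n-(i+j)p$. Choose $R_{ij}\ne0$ with $i+j$ least. It is nonzero at some point of $\K^2$, and there $Q$ has multiplicity $i+j$. Hence $i+j\ge t$, and we regroup the terms.
\end{proof}

From now on assume (\ref{ass}) and fix $H\in\A$. Since $|\A|<p^2+p+1$, some line is not in $\A$. Counting along it gives $d\ge0$. Counting along $H$ gives
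\begin{equation}\label{sum}
\sum_{P\in H}\mu(P)=p+d.
\end{equation}
Also $\mu(P)\le p+1-t<p$.

Call an affine chart $(z,y)$ \textbf{adapted} if $H=\{y=0\}$ and the line at infinity belongs to $\A$. Since $t\ge2$, every coordinate $z=x_1/x_2$ on $H$ comes from an adapted chart. In such a chart let $z_P$ be the coordinate of an affine point $P\in H$, and let $Q$ be the product of the equations of the $|\A|-1$ affine lines of $\A$. After scaling $Q$,
$$
(Q/y)|_{y=0}=w^{t-1}G,\qquad G:=\prod_{P\text{ affine}}(z-z_P)^{\mu(P)}.
$$
Lemma \ref{bruen} applies with $\deg F_i\le d+t-1\le p-2$, and $y$ divides $F_0$ because it divides $Q$. Therefore
\begin{equation}\label{aG}
G=a+wg,\qquad a:=-F_1(z,0),\qquad g:=(F_0/y)(z,0).
\end{equation}
By (\ref{sum}) we have $\deg g\le d$. Put $f:=zg-a$, so that $G=z^pg-f$.

\begin{lemma}\label{lac}
$\deg f\le d$.
\end{lemma}

\begin{proof}
Write $\prod_{P\in H}\alpha_P^{\mu(P)}=\sum c_ix_1^ix_2^{p+d-i}$. Since $d+1\le p-2$, we have $\deg f\le p-2$, so $c_{p-1}=0$. This holds in every coordinate system on $H$. Replacing $x_2$ by $x_2+\lambda x_1$ gives
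$$
\sum_{i\le p-1}c_i\binom{p+d-i}{d+1}\lambda^{p-1-i}=0\qquad(\forall\lambda\in\K).
$$
Modulo $p$, the binomial coefficient is zero for $i\le d$ and nonzero for $d<i<p$. Hence $c_i=0$ for $d<i<p$.
\end{proof}

By minimality we can choose the adapted chart so that the point at infinity of $H$ has $\mu=0$. We keep this chart in sections two and three. Then $\deg G=p+d$, $\deg g=d$ and $\deg a=d+1$. Let $h$ be the number of points of $H$ with $\mu>0$, and put
$$
G_0:=\prod_{\mu(P)>0}(z-z_P),\qquad G_1:=G/G_0,\qquad J:=fg'-f'g.
$$

\begin{prop}\label{exp}
The exponents of $(H,\mu)$ are $(d,p)$, and $\mu(P)\le d$ for all $P\in H$. Moreover,
\begin{equation}\label{h}
p-d+2\le h\le d+1.
\end{equation}
In particular $k\ge0$ and $p-1\le\deg G_1\le2d-2$. Finally,
$$
a=G_0a^*,\qquad J=G_1J^*
$$
with nonzero polynomials $a^*,J^*$ of degree at most $2k$.
\end{prop}

\begin{proof}
For each affine $P\in H$ we have $z_Pg-f=G-(z-z_P)^pg$. As $\mu(P)<p$, this is divisible by $(z-z_P)^{\mu(P)}$. Hence the homogenization in degree $d$ of $f\partial_{x_1}+g\partial_{x_2}$ lies in $D(H,\mu)$. So does $x_1^p\partial_{x_1}+x_2^p\partial_{x_2}$. Their determinant is the homogenization of $\pm G$, so they form a basis by Saito's criterion \cite{Z}.

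Suppose that $J=0$. Since $d<p$, we get $f=\lambda g$ with $\lambda\in\K$. Then $G=(z-\lambda)^pg$, contradicting $\mu<p$. Thus $J\ne0$. It follows that $z_Pg-f\neq0$, whence $\mu(P)\le d$.

Differentiation lowers the order of $z_Pg-f$ at $z_P$ by at most one. So $G_1$ divides $J$, and $p+d-h=\deg G_1\le2d-2$. By (\ref{aG}), $G_0$ divides $a$, and $h\le d+1$. The remaining bounds follow from (\ref{h}) and $2d=p+1+2k$.
\end{proof}

The first inequality in (\ref{h}) reads $p-d\le h-2$. This is the bound of \cite[Theorem 0.1]{A}, and its consequence $k\ge0$ is (\ref{ball}).

\section{Proof of Theorem \ref{first}}

\begin{proof}[Proof of Theorem \ref{first}]
Consider the rational function
$$
Y:=G/a=G_1/a^*.
$$
It has a pole of order $p-1$ at infinity. By (\ref{aG}), $Y(z_P)=1$ at every affine point with $\mu(P)=0$. Put
$$
Z:=1/Y,\qquad Z_i:=\frac{Z^{(i)}}{i!\,Z}\quad(1\le i\le4),\qquad X:=Y-1-Z_1w,
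$$
and
$$
\Phi:=Z_2^3X-Z_2^4w^2-Z_2^2Z_3wX-(Z_2Z_4-Z_3^2)X^2.
$$

First we find zeros of $\Phi$. Let $P$ be affine with $\mu(P)=0$, and put $\zeta=z-z_P$. Then $w=\zeta^p-\zeta$ and $z+w=z_P+\zeta^p$, so $Z(z+w)\equiv1\pmod{\zeta^p}$. Taylor's formula for $Z(z+w)/Z(z)$ gives
$$
X\equiv Z_2w^2+Z_3w^3+Z_4w^4\pmod{\zeta^5}.
$$
Substituting this in $\Phi$, the terms in $w^2$, $w^3$ and $w^4$ cancel. So $\Phi$ vanishes to order at least five at $P$. There are $p-h\ge p-d-1$ such points.

Next we bound the poles. The function $Z_i$ vanishes at infinity. Its poles have order at most $i$ and lie among the roots of $G_1a^*$. Hence the pole of $\Phi$ at infinity has order at most $2p$. At a root of $G_1$ which is not a root of $a^*$, the function $w$ vanishes and $X$ is regular, so the pole of $\Phi$ has order at most six. At a root of $a^*$ of multiplicity $e$, over the algebraic closure, $X$ has a pole of order at most $e$, so that of $\Phi$ has order at most $8e$. Thus, if $\Phi\neq0$,
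$$
5(p-d-1)\le2p+6\,\ell(H)+16k.
$$
This is the second alternative of the theorem.

Now suppose that $\Phi=0$. Let $z_P$ be a zero of $Y$ of order $e$, so that $1\le e\le\mu(P)-1\le p-4$. At this point $Z_iw^i$ takes the value $\binom{e+i-1}{i}$, and $X$ takes the value $-1-e$. Hence $w^6\Phi$ takes the value
$$
-\frac{e^2(e+1)^4(e+2)(2e+1)}{144}.
$$
This must vanish in $\K$, so $e=(p-1)/2$ and $\mu(P)\ge(p+1)/2$. Since $Y$ has at least $p-1$ zeros counted with multiplicity, there are at least two such points.
\end{proof}

\section{Proof of Theorem \ref{second}}

In this section $t\le4$. Put $\ell:=\ell(H)$ and $\kappa:=k+1$. All implied constants are absolute and independent of $C$, which is chosen last. If $\ell\ge p/4$, then the theorem holds with $j=2$. So we assume that
\begin{equation}\label{range}
C\kappa\le\ell<p/4.
\end{equation}
In particular $p$ is large compared with $\kappa$.

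Put $E:=a^*J^*$ and $R:=\K[z,1/E]$. For an affine point $P\in H$ put $e_P:=\ord_PE$, and call $P$ \textbf{ordinary} if $e_P=0$. We have $\sum e_P\le4k$. Note that
\begin{equation}\label{gP}
g(z_P)\ne0\quad\text{if $P$ is ordinary and $\mu(P)\ge1$},
\end{equation}
since otherwise $\ord_PJ\ge\mu(P)$ and $J^*(z_P)=0$.

We say that $u\in R$ has \textbf{size $\nu$} if $u=v/E^i$ with $i=O(1)$ and $\deg v\le\nu+O(\kappa)$. We use the same term for vectors and polynomials with a bounded number of such coefficients. Sums and derivatives preserve sizes, and sizes add under multiplication. Only a bounded number of these operations will be performed. If $u\ne0$ has size $\nu$, then counting the roots of $v$ shows that
\begin{equation}\label{zeros}
\ord_Pu\ge n_P-O(e_P)\ \ (\forall P\text{ affine})\quad\Longrightarrow\quad\sum_Pn_P\le\nu+O(\kappa).
\end{equation}

With the notation of Lemma \ref{bruen}, define
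$$
\cF(z,y,W):=(F_0/y)W^t+\sum_{i=1}^t(-1)^iy^{i-1}F_iW^{t-i}.
$$
Then $Q/y\equiv\cF(z,y,w)\pmod{y^{p-1}}$ and $\cF(z,0,W)=W^{t-1}(a+Wg)$.

When an affine point $P\in H$ is given, we put $\zeta:=z-z_P$. We can write $Q/y=T_PU_P$, where $U_P(P)\ne0$ and
$$
T_P=\prod_{i=1}^{t-1+\mu(P)}(\zeta-\lambda_iy)
$$
with \emph{distinct} $\lambda_i\in\K$. Since $w=\zeta^p-\zeta$,
\begin{equation}\label{local}
T_PU_P\equiv\cF(z,y,-\zeta)\pmod{(\zeta^p,y^{p-1})}.
\end{equation}

We first show that $t-1$ of the factors of $T_P$ vary with $P$ in a way of small size. Regarding $x$ and $\zeta$ as variables, expand
$$
\cF(x+\zeta,y,-\zeta)=\sum_{i\ge0}q_i(x;\zeta,y),
$$
where $q_i$ is homogeneous of degree $t-1+i$ in $(\zeta,y)$. Its coefficients are polynomials in $x$ of degree at most $d+3$. We identify them with elements of $R$ by renaming $x$ as $z$. By (\ref{local}), for $i\le20$,
\begin{equation}\label{qi}
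q_i(z_P;\zeta,y)\ \text{ is }\
\begin{cases}
\text{zero}&\text{if }i<\mu(P),\\
\text{a nonzero constant times }T_P&\text{if }i=\mu(P),\\
\text{divisible by }T_P&\text{if }i>\mu(P).
\end{cases}
\end{equation}
In particular $G_0$ divides each coefficient of $q_0$. The coefficient of $\zeta^{t-1}$ in $q_0$ is $(-1)^{t-1}a$. Hence, by (\ref{h}),
$$
N:=(-1)^{t-1}q_0/a
$$
is monic of degree $t-1$ in $\zeta$ and has size $0$. For ordinary $P$ write $N_P:=N(z_P;\zeta,y)$.

\begin{lemma}\label{div}
$N$ divides $q_i$ in $R[\zeta,y]$ for $i\le20$. In particular, $N_P$ divides $T_P$ if $P$ is ordinary and $\mu(P)\le5$.
\end{lemma}

\begin{proof}
Let $\rho_i$ be the remainder of $q_i$ on division by $N$ with respect to $\zeta$. It has size $d$. If $P$ is ordinary with $\mu(P)=0$, then $N_P=T_P$. So by (\ref{qi}), $\rho_1$ vanishes at all ordinary points with $\mu\ne1$. Their number is at least
$$
(p-d-1)+\ell-4k=d+\ell-O(\kappa).
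$$
By (\ref{range}) and (\ref{zeros}), $\rho_1=0$.

It follows that $N_P$ divides $T_P$ also at the ordinary points with $\mu=1$. So every $\rho_i$ with $i\le20$ vanishes at all ordinary points with $\mu\le1$. Their number is at least $p-\ell-4k>3p/4-4k$, whereas $d=p/2+O(\kappa)$. Hence $\rho_i=0$. The last assertion follows by taking $i=\mu(P)$.
\end{proof}

Dividing by $N$ extends the lower degree basis to a neighbourhood of $H$. For a pair $\eta=(\eta_1,\eta_2)$ put $\eta[P]:=z_P\eta_2-\eta_1$. For two pairs we have
\begin{equation}\label{det}
\det(\eta,\xi)=\eta_2\,\xi[P]-\xi_2\,\eta[P].
\end{equation}

\begin{lemma}\label{ext}
There are pairs $\theta_0=(f,g),\theta_1,\ldots,\theta_5\in R^2$ of size $d$ such that $\theta:=\sum y^i\theta_i$ has the following properties.
\begin{itemize}
\item[(1)] $\ord_P\theta_i[P]\ge\mu(P)-i-O(e_P)$ for every affine $P\in H$.
\item[(2)] If $P$ is ordinary and $\mu(P)\le5$, then
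$$
\theta[P]\equiv U\prod_{i=1}^{\mu(P)}(\zeta-\lambda_iy)\pmod{(\zeta^{p-8},y^6)}
$$
with a unit $U\in\K[[\zeta,y]]$ and distinct $\lambda_i\in\K$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $A:=R[y]/(y^6)$. Expanding the coefficients in powers of $W$, define
$$
\widetilde N:=N(z+W;-W,y)\in A[[W]].
$$
Then $\widetilde N\equiv(-W)^{t-1}\pmod y$. Solving successively for the coefficients of $y,\ldots,y^5$, we write $\widetilde N$ as a unit times a monic polynomial $\cN\in A[W]$ with $\cN\equiv W^{t-1}\pmod y$. This is Weierstrass preparation. It uses a bounded number of ring operations on the coefficients of $\widetilde N$, so $\cN$ has size $0$.

Modulo $\cN$ we have $W^{3}\in(y)$, because $t\le4$. Therefore $(y,W)^{18}\subset(\cN)$, and $A[[W]]/(\cN)=A[W]/(\cN)$. Since $\cF=\sum_iq_i(z+W;-W,y)$, Lemma \ref{div} gives
$$
\cF=\cN\cG\quad\text{in }A[W].
$$
Here $\cG$ has size $d$ and degree at most one in $W$, and $\cG\equiv a+Wg\pmod y$. Define $\theta=(\mathbf f,\mathbf g)$ by $\cG=(z+W)\mathbf g-\mathbf f$. Then $\theta_0=(f,g)$ and $\theta[P]=\cG(z,y,-\zeta)$.

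By (\ref{local}), in $\K((\zeta))[y]/(y^6)$ we have
\begin{equation}\label{quot}
\cN(z,y,-\zeta)\,\theta[P]=T_PU_P+\zeta^pV
\end{equation}
with $V\in\K[\zeta,y]$. The coefficient of $y^i$ in $T_PU_P$ has order at least $t-1+\mu(P)-i$.

If $P$ is ordinary, then $\cN(z,y,-\zeta)$ is $N_P$ times a unit of $\K[[\zeta]][y]/(y^6)$. So the coefficient of $y^i$ in its inverse has order at least $1-t-i\ge-8$. If $P$ is not ordinary, then $\cN(z,y,-\zeta)\equiv(-\zeta)^{t-1}\pmod y$, and its coefficients have poles of order $O(e_P)$. So the coefficients of its inverse also have poles of order $O(e_P)$. Since $\mu(P)\le d<p-8$, dividing (\ref{quot}) by $\cN(z,y,-\zeta)$ proves (1) in both cases. Together with Lemma \ref{div} it also proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
By (\ref{det}) and Lemma \ref{ext} (1), the determinant $\det(\theta_0,\theta_1)$ has order at least $\mu(P)-1-O(e_P)$ at each $P$. After multiplication by a bounded power of $E$, it becomes a polynomial of degree at most $2d+O(\kappa)$ which is divisible by $G_1$. Now $\deg G_1\ge p-1=2d-O(\kappa)$, and $\det(\theta_0,\theta_0')=J=G_1J^*$. Hence
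$$
\beta:=-\det(\theta_0,\theta_1)/J
$$
has size $0$. This is the approximate form of \cite[Theorem 0.2]{A}: modulo $\theta_0$, the pair $\theta_1$ is a multiple of $\theta_0'$ by a function of small size.

Change the coordinate accordingly, and put
$$
\sum_{i=0}^5y^i\widetilde\theta_i=\widetilde\theta:=\theta(z+y\beta(z),y)\bmod y^6,
\qquad J_i:=\det(\theta_0,\widetilde\theta_i).
$$
Explicitly, $\widetilde\theta_i=\sum_{n\le i}\beta^n\theta_{i-n}^{(n)}/n!$. So $\widetilde\theta_i$ has size $d$ and satisfies Lemma \ref{ext} (1). Also $J_0=J_1=0$. If $P$ is ordinary and $\mu(P)\le5$, then
\begin{equation}\label{prod}
\widetilde\theta[P]\equiv\widetilde U\prod_{i=1}^{\mu(P)}\bigl(\zeta+(\beta(z)-\lambda_i)y\bigr)\pmod{(\zeta^{p-13},y^6)}
\end{equation}
with a unit $\widetilde U$. Let $j$ be the least $i\le5$ with $J_i\ne0$, and put $j=6$ if there is none. Then $j\ge2$.

Let $P$ be ordinary with $1\le\mu(P)<j$. For $i<j$ the pair $\widetilde\theta_i$ is a multiple of $\theta_0$, and by (\ref{gP}) the multiplier is regular at $P$. So $\widetilde\theta_i[P]$ is divisible by $\zeta^{\mu(P)}$ for $i<j$. Comparing the terms of total degree $\mu(P)$ in (\ref{prod}) gives
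$$
\prod_{i=1}^{\mu(P)}\bigl(\zeta+(\beta(z_P)-\lambda_i)y\bigr)=\zeta^{\mu(P)}.
$$
Since the $\lambda_i$ are distinct, $\mu(P)=1$ and $\lambda_1=\beta(z_P)$. Thus no ordinary point has $2\le\mu(P)<j$, which proves (1).

Finally suppose that $j\le5$. At an ordinary point with $\mu(P)=1$ we have just seen that $\lambda_1=\beta(z_P)$. So the right side of (\ref{prod}) is divisible by $\zeta$, and $J_j$ vanishes at $P$ by (\ref{det}). At a point with $\mu(P)\ge2$ we have $\ord_PJ_j\ge\mu(P)-j-O(e_P)$. Apply (\ref{zeros}) to $J_j$, which has size $2d$, with $n_P=\mu(P)$ if $\mu(P)\le1$ and $n_P=\mu(P)-j$ otherwise. By (\ref{sum}),
$$
p+d-j\ell\le2d+O(\kappa).
$$
Hence $j\ell\ge p/2-O(\kappa)$, which proves (2) when $C$ is large enough.
\end{proof}

\section{Lower bound for multiple blocking sets}

Put $s:=p-1-2t$. For $H\in\A$ define
$$
\sigma(H):=\sum_{P\in H,\ \mu(P)\ge2}\frac{\mu(P)-1}{\mu(P)+t},
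$$
and let $\overline\sigma$ be its average over $\A$. Theorems \ref{first} and \ref{second} bound $\sigma(H)$ from below. Counting the points of the plane gives a bound from above.

\begin{lemma}\label{count}
Under the assumption (\ref{ass}),
$$
\overline\sigma\le1-\frac1{p+1}+\frac{s}{2t(2t+1)}+\frac{2k}{t}.
$$
\end{lemma}

\begin{proof}
By (\ref{h}), each $H\in\A$ has at most $d-1$ points with $\mu=0$. Hence
$$
(t+1)\sum_{P\in H}\frac1{m_P}=\sum_{P\in H}\Bigl(1-\frac{\mu(P)-1}{\mu(P)+t}\Bigr)\le p+1+\frac{d-1}{t}-\sigma(H).
$$
The sum of the left side over all $H\in\A$ is $(t+1)(p^2+p+1)$. Put $n_0:=(t+\frac12)(p+1)$. Then $1/|\A|\ge1/n_0-k/n_0^2$, so
$$
\frac{(t+1)(p^2+p+1)}{|\A|}\ge p+\frac{p}{2t+1}+\frac1{p+1}-\frac kt.
$$
Since $d-1=(p-1)/2+k$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c\le1/2$ be small and $p$ large, and suppose that the inequality fails. Dualizing and deleting lines, we obtain a minimal $t$-cover $\A$ with $k<cs$. Since $s/2$ is an integer, $k\le s/2-1$. This is the condition $d+t\le p-1$, so (\ref{ass}) holds. Proposition \ref{exp} gives $k\ge0$, and hence $s>0$.

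First assume that $t\ge p/1000$. Here counting is enough. Since $\mu\le d$ and $\deg G_1\ge p-1$, every line satisfies
$$
\sigma(H)\ge\frac{p-1}{t+d}=1+\frac{s-2-2k}{2(t+d)}\ge1+\frac{s-2-2k}{2(p+1)}.
$$
Lemma \ref{count} then gives
$$
\frac{s-2k}{2(p+1)}\le\frac{s}{4t^2}+\frac{2k}{t}.
$$
For large $p$ we have $t^2\ge p+1$. So $k\ge st/(12(p+1))\ge s/13000$, a contradiction for small $c$.

From now on $t<p/1000$, and $k<cp$. Call a point \textbf{large} if $\mu(P)\ge(p+1)/2$, and a line of $\A$ \textbf{exceptional} if it contains two large points. No line of $\A$ contains three large points, because $\deg G_1\le2d-2=p-1+2k$. Counting incidences, there are at most $4|\A|/(p+1)$ large points. So the number of exceptional lines is at most
\begin{equation}\label{exc}
\frac{8|\A|^2}{(p+1)^2}\le\frac{8(t+1)}{p+1}\,|\A|.
\end{equation}
By Theorem \ref{first}, every other line satisfies
\begin{equation}\label{ell}
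\ell(H)\ge\frac p{12}-O(k+1).
\end{equation}

Assume that $5\le t<p/1000$. By (\ref{exc}), at most one percent of the lines are exceptional. Since $(t+2)\sigma(H)\ge\ell(H)$,
$$
(t+2)\overline\sigma\ge\frac{99}{1200}\,p-O(k+1).
$$
On the other hand, $(t+2)/(2t(2t+1))\le7/110$. So Lemma \ref{count} gives
$$
(t+2)\overline\sigma\le\Bigl(\frac1{1000}+\frac7{110}\Bigr)p+O(k+1).
$$
These two inequalities are incompatible for small $c$ and large $p$.

Finally assume that $2\le t\le4$. By (\ref{exc}) there are at most $200$ exceptional lines. Let $H$ be any other line. By (\ref{ell}), Theorem \ref{second} applies to $H$ when $c$ is small and $p$ is large. Let $j$ be the integer it provides. Then $\ell(H)\ge p/(2j)-O(k+1)$, by Theorem \ref{second} (2) if $j\le5$ and by (\ref{ell}) if $j=6$. All but $4k$ of these $\ell(H)$ points have $\mu\ge j$. Hence
$$
\sigma(H)\ge\frac{j-1}{2j(j+t)}\,p-O(k+1).
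$$
For $t=2,3,4$, the least value of the coefficient of $p$ over $2\le j\le6$ is, respectively,
$$
\frac5{96},\qquad\frac5{108},\qquad\frac1{24}.
$$
The corresponding values of $1/(2t(2t+1))$ are
$$
\frac1{20},\qquad\frac1{42},\qquad\frac1{72}.
$$
Each of the former exceeds the latter. This contradicts Lemma \ref{count} for small $c$ and large $p$, and proves the inequality.

For $t=(p-1)/2$, the $p(p+1)/2$ external points of a conic meet every line in $(p-1)/2$, $(p+1)/2$ or $p$ points. So they attain (\ref{ball}), which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{arc}]
The complement of an $(n,r)$-arc is a $t$-fold blocking set with $t=p+1-r$, and $p-1-2t=2r-p-3$. Apply Theorem \ref{main}.
\end{proof}

\begin{rem}
It is essential that the points are distinct. A line together with a projective triangle, with common points counted twice, is a multiset of size $\frac52(p+1)$ meeting every line at least twice. In the dual plane it has a point with $m_P\ge p+2$. So the inequality $\mu(P)<p$, which gave $J\ne0$ in Proposition \ref{exp}, fails for it.
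\end{rem}

\end{document}
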